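\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[matrix,arrow]{xy}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Fr}{\mathrm{Fr}_\partial}
\newcommand{\tFr}{\widetilde{\mathrm{Fr}}_\partial}
\newcommand{\rFr}{\mathrm{Fr}^{\mathrm{rot}}_\partial}
\newcommand{\Ann}{\mathrm{Ann}}
\newcommand{\tAnn}{\widetilde{\mathrm{Ann}}}
\newcommand{\DM}{\mathrm{DM}^{\mathrm{tree}}}
\newcommand{\Pl}{\mathrm{Pl}}
\newcommand{\Disc}{\mathrm{Disc}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Edge}{\mathrm{Edge}}
\newcommand{\Inn}{\mathrm{Inn}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\cN}{\mathcal N}
\newcommand{\cD}{\mathcal D}
\newcommand{\hq}{/\!\!/}

\begin{document}

\title[The Deligne--Mumford operad as a blow-down]
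{The Deligne--Mumford operad as a blow-down:\\
a short proof of the Oancea--Vaintrob theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Oancea and Vaintrob that trivializing
the circle in the operad of framed surfaces produces the tree-like
Deligne--Mumford operad. A formal argument reduces the theorem to a statement
about one square of spaces for each genus and arity. We check this statement in
a polydisc, using the real oriented blow-up of moduli space. The proof covers
all genera at once, retains the automorphisms of stable curves, and applies to
operads with or without unit.
\end{abstract}

\maketitle

{\tiny\tableofcontents}

\section{Introduction}\label{sec:intro}

A Riemann surface with $n$ incoming boundary circles and one outgoing circle can
be read as an operation with $n$ inputs. When the circles are analytically
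parametrized, such operations are composed by sewing, and they form the operad
$\Fr$ of \emph{framed surfaces}. A stable curve with $n+1$ marked points can
also be read as an operation, and composition now creates a node. The curves
whose dual graph is a tree fill open substacks of the
$\overline{\mathcal M}_{g,n+1}$. Together with a unit, these form the
\emph{tree-like Deligne--Mumford operad} $\DM$.

The first operad contains a circle, since its annuli form a monoid
$\Ann\simeq S^1$. The following theorem says that this circle is the only
difference between the two. We write $\tAnn$ and $\tFr$ for the unital operads
obtained by allowing annuli of thickness zero, and $\pt$ for the operad with a
single operation, of arity one.

\begin{theorem}[Oancea--Vaintrob {\cite[Theorem~1.1]{OV}}]\label{thm:main}
A canonical zigzag of weak equivalences connects $\DM$ to the homotopy pushout
of unital operads
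\[
\pt\longleftarrow\tAnn\longrightarrow\tFr ,
\]
and also to the homotopy pushout of nonunital operads
\[
\pt\longleftarrow\Ann\longrightarrow\Fr .
\]
\end{theorem}

The spaces of operations of $\DM$ are given their homotopy types as stacks, so
this is an integral statement. All genera and arities occur, including arity
zero in positive genus, with one exception: the disc is not counted as an
operation. This convention is explicit in~\cite{DC} and is not spelled out
in~\cite{OV}. It is forced, since the statement becomes false if the disc is
admitted (Proposition~\ref{prop:disc}).

The purpose of this paper is to give a short proof of Theorem~\ref{thm:main}.

\smallskip
{\bf History of the problem and earlier proofs.}
The genus zero case was suggested by Kontsevich and proved by
Drummond-Cole~\cite{DC}. For arbitrary genus, Oancea and Vaintrob use the
$W$-construction to present the pushout as a space of nodal surfaces with
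weighted seams. They show that erasing the seams is a Serre fibration with
contractible fibers, and they develop a theory of fibrations of moduli problems
to carry this over to stacks. Deshmukh~\cite{De} treats properads, using a bar
resolution and explicit local simplicial homotopies. In each of these proofs one
builds a geometric model of the pushout and then contracts the auxiliary data
that it carries. We shall not describe the pushout geometrically at all, and no
seams, weights or fibrations of moduli spaces will appear.

Our ingredients have a history of their own. The blown-up operad $\cN$ used
below is that of Kimura, Stasheff and Voronov~\cite{KSV}. It is compared with
the framed little discs in~\cite{GS}, and real blow-ups are used together with
framed surfaces in Tu's chain-level work~\cite{Tu}. The picture of
Deligne--Mumford space as a real blow-up with its circles collapsed is folklore.
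The principle that an operad behaves like a free one when its boundary consists
of its decomposable operations goes back to the Fulton--MacPherson
operad~\cite{GJ,Sa}; see also~\cite{CMS}. A related description of the homotopy
type of the stack of stable curves, without the operad structure, is given
in~\cite{EG}. Our plumbing operad is a variant of the trivialized annuli
of~\cite{DC} and of the nodal annuli and funnels of~\cite{OV}. What we add is
the criterion of Proposition~\ref{prop:criterion}, which turns the folklore
picture into a proof.

\smallskip
{\bf Sketch of the proof.}
Let $P\to Q$ be a map of operads that kills the circle. For each genus and arity
$c$, let $P[c]$ be the homotopy quotient of $P(c)$ by the rotations of the
inputs and of the output. Let $\partial P[c]$ be the space of such operations
presented as nontrivial composites. Suppose that all the squares
\[
\xymatrix@R=16pt{
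\partial P[c]\ar[r]\ar[d]&P[c]\ar[d]\\
\partial Q[c]\ar[r]&Q[c]}
\]
are homotopy pushouts of spaces. An induction on the Euler characteristic then
shows that $Q$ is the homotopy pushout of $\pt\leftarrow S^1\to P$.

Plumbing shows that $\tFr$ is equivalent to $\cN$. For $P=\cN$ and $Q=\DM$, the
right-hand column is the real blow-up of moduli space along the nodal divisor,
and the left-hand column is its restriction to that divisor. The condition can
therefore be checked locally. Near a smooth curve the left-hand column is empty
and the right-hand map is an isomorphism. Near a nodal curve both horizontal
maps are equivalences. In either case the square is a homotopy pushout.

\smallskip
{\bf Structure of the paper.}
We prove the criterion in~\S\ref{sec:operads}. In~\S\ref{sec:surfaces} we define
the geometric operads and compare $\tFr$ with $\cN$. The local computation and
the proof of Theorem~\ref{thm:main} are in~\S\ref{sec:proof}.
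Appendix~\ref{sec:disc}, which is not used in the proof, concerns the disc. We
take only definitions from~\cite{OV}. The external results that we rely on are
stated as (A) and (B) in~\S\ref{sec:conventions} and as (C)
in~\S\ref{sec:DM}.

\section{Operads and homotopy pushouts}\label{sec:operads}

\subsection{Conventions}\label{sec:conventions}
By a \emph{space} we mean a simplicial object in groupoids. Its homotopy type is
that of the diagonal of its nerve. Passing to this simplicial set commutes with
finite products, disjoint unions and diagonals. An operad in spaces thus gives
an operad in simplicial sets, and it is there that we take homotopy pushouts.
Nonunital operads are defined by their partial compositions $\circ_i$.

A topological space is regarded as a space through its singular simplices. This
identifies the homotopy theories of topological and simplicial operads. A
topological stack is regarded as a space through its groupoids of families over
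the simplices $\Delta^p$, as in~\cite[Appendix~A]{OV}. Recall that an
equivalence between diagrams of groupoids which is natural up to coherent
isomorphisms can be replaced by a canonical zigzag of strictly natural ones.

If a simplicial group $H$ acts on a space $X$, we write $X\hq H$ for the
degreewise action groupoid. It has the objects of $X$, and a morphism $x\to y$
is a pair $(h,\,hx\to y)$. This is the homotopy orbit space, so $-\hq H$
preserves weak equivalences and homotopy pushouts.

We use two standard results.
\begin{itemize}
\item[(A)] Operads in simplicial sets, with or without unit, form a model
category with levelwise weak equivalences and fibrations. In this category, as
in simplicial sets, the homotopy colimit of a simplicial object is its
diagonal~\cite[Propositions~5.5.9.1 and~5.5.9.14]{Lu}. In particular, diagonals
preserve weak equivalences and homotopy pushout squares.
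\item[(B)] A continuous map $Y\to Z$ is a weak equivalence if it is a weak
equivalence over each member of a basis of open sets
of~$Z$~\cite[Theorem~6]{Mc}.
\end{itemize}

The next observation will be applied twice, to free operads and to moduli of
curves. For a finite set $J$, let $EJ$ be the simplicial set whose $k$-simplices
are the maps $[k]=\{0,\dots,k\}\to J$.

\begin{lemma}\label{lem:square}
Let $Y\to Y'$ be a map of spaces, assumed to be a weak equivalence if
$J=\emptyset$. Then the following square is a homotopy pushout:
\[
\xymatrix@R=16pt{
EJ\times Y\ar[r]\ar[d]&Y\ar[d]\\
EJ\times Y'\ar[r]&Y' .}
\]
\end{lemma}

\begin{proof}
If $J\neq\emptyset$, then $EJ$ is contractible and both horizontal maps are weak
equivalences. If $J=\emptyset$, then both vertical maps are.
\end{proof}

\subsection{Trees and free operads}
A \emph{type} is a pair $c=(g,n)$ of nonnegative integers. Its \emph{weight} is
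$2g+n-1$, and it is \emph{stable} if its weight is positive. The unstable types
are $(0,1)$ and $(0,0)$.

A \emph{stable tree} $T$ of type $(g,n)$ is a rooted tree with at least one
vertex, with leaves labeled $1,\dots,n$, and with a genus $g_v$ at each vertex
$v$. We require that $\sum g_v=g$ and that each type $c_v=(g_v,n_v)$ be stable,
where $n_v\geq0$ is the number of inputs of $v$. The weights of the $c_v$ add up
to the weight of $(g,n)$. We write $\Edge(T)$ for the set of all edges,
including the leaves and the root edge, and $\Inn(T)$ for the set of inner
edges. A tree is \emph{planar} if the inputs of each vertex are ordered.

\begin{definition}
Let $G$ be a simplicial group. A \emph{$G$-operad} is an operad in spaces
$P(n)=\coprod_{g\ge0}P(g,n)$ such that composition adds genera,
$P(0,0)=\emptyset$, and $P(0,1)=G$ as a monoid. Morphisms of $G$-operads
preserve the genus and are the identity on $G$. When $G$ is trivial we speak of
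$\pt$-operads.
\end{definition}

A \emph{collection} $A$ consists of a space $A(c)$ for each stable type, with no
group actions. For a simplicial monoid $M$, let $F_MA$ be the coproduct of $M$
with the free operad on $A$. It is equal to $M$ in type $(0,1)$, and in a stable
type
\begin{equation}\label{eq:free}
F_MA(c)=\coprod_S M^{\Edge(S)}\times A(S),
\qquad A(S)=\prod_vA(c_v).
\end{equation}
Here $S$ runs over the planar stable trees of type $c$. Composition grafts trees
and multiplies the two labels that meet. For a group $G$, the functor $F_G$ is
left adjoint to the forgetful functor from $G$-operads to collections.

\begin{lemma}\label{lem:free}
The square
\[
\xymatrix@R=16pt{
G\ar[r]\ar[d]&F_GA\ar[d]\\
\pt\ar[r]&F_{\pt}A}
\]
is a homotopy pushout, both of unital and of nonunital operads.
\end{lemma}

\begin{proof}
We may assume that $A$ consists of simplicial sets. The free operad on $A$ is
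cofibrant, a cofibrant monoid is cofibrant as an operad, and $M\mapsto F_MA$
preserves weak equivalences by~\eqref{eq:free}. Hence $F_MA$ is the
\emph{homotopy} coproduct of $M$ with the free operad on $A$, for every $M$.
This gives the unital statement.

For a semigroup $M$, let $F'_MA$ be its coproduct with the free nonunital operad
on $A$. This is again given by~\eqref{eq:free}, except that an edge of $S$ may
be left blank. By the same argument, the square with $F'$ in place of $F$ is a
homotopy pushout of nonunital operads. If $M$ is a monoid, then $F_MA$ is a
retract of $F'_MA$ as a nonunital operad under $M$: include the trees without
blanks, and retract by filling the blanks with the unit. This is natural in $M$.
Our square is thus a retract of a homotopy pushout square, and so is one itself.
\end{proof}

\subsection{Blow-downs}
Let $P$ be a $G$-operad and $T$ a stable tree. Put $P(T)=\prod_vP(c_v)$, where
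the inputs of the factor at $v$ are indexed by the incoming edges of $v$. The
group $G^{\Edge(T)}$ acts on $P(T)$. An element $u$ placed on an edge acts by
$y\mapsto u\circ y$ at the vertex of which this edge is the output, and by
$x\mapsto x\circ_iu^{-1}$ at the vertex of which it is the input $i$. For a leaf
or the root edge, only one of these two vertices is present. Set
\[
P[T]=P(T)\hq G^{\Edge(T)},
\]
and write $P[c]$ when $T$ is the one-vertex tree of type $c$. Composition along
an inner edge $e$ is invariant under the copy of $G$ placed on $e$, and
equivariant for the other copies. It therefore induces a map $P[T]\to P[T/e]$.

For $k\ge0$ define
\[
\partial_kP[c]=\coprod_{(T,e)}P[T],
\]
where $T$ is a stable tree of type $c$ and $e\colon[k]\to\Inn(T)$ is a
surjection. Such pairs have no nontrivial automorphisms, and we take one from
each isomorphism class. A map $\alpha\colon[l]\to[k]$ acts by replacing $e$ with
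$e\alpha$ and contracting the inner edges that are no longer hit. This makes
$\partial_\bullet P[c]$ a simplicial space, and we denote its diagonal by
$\partial P[c]$. Contracting all inner edges gives a map
$\partial P[c]\to P[c]$.

These constructions preserve weak equivalences of $G$-operads and commute with
diagonals. Since $T$ has at least two vertices, $\partial P[c]$ \emph{involves
only operations of weight smaller than that of $c$}. For a $\pt$-operad $Q$ we
simply have $Q[T]=Q(T)$.

\begin{definition}
A genus-preserving operad map $P\to Q$ from a $G$-operad to a $\pt$-operad is a
\emph{blow-down} if, for each stable type $c$, the square
\begin{equation}\label{eq:square}
\vcenter{\xymatrix@R=16pt{
\partial P[c]\ar[r]\ar[d]&P[c]\ar[d]\\
\partial Q[c]\ar[r]&Q[c]}}
\end{equation}
is a homotopy pushout of spaces.
\end{definition}

\begin{proposition}\label{prop:criterion}
A blow-down $P\to Q$ exhibits $Q$ as the homotopy pushout of
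$\pt\leftarrow G\to P$, both in unital and in nonunital operads.
\end{proposition}

\begin{proof}
{\it Step 1. The map $F_GA\to F_{\pt}A$ is a blow-down.}
An element of $F_GA(T)$ consists of a decorated planar tree for each vertex of
$T$. Substituting these into $T$ gives a planar tree $S$, in which each inner
edge of $T$ carries two labels from $G$. The group $G^{\Edge(T)}$ acts freely.
Dividing by it multiplies these pairs of labels and deletes the labels on the
leaves and the root edge. Conversely, $S$ and an arbitrary map
$[k]\to\Inn(S)$ determine $(T,e)$, by contracting the inner edges that are not
hit. It follows that the square~\eqref{eq:square} is equivalent to the disjoint
union over $S$ of the squares of Lemma~\ref{lem:square}, with
\[
J=\Inn(S),\qquad Y=G^J\times A(S),\qquad Y'=A(S).
\]
If $J$ is empty then $Y=Y'$, so the lemma applies.

\smallskip
{\it Step 2. Resolution.}
Let $P_k=F_G^{k+1}P$ be the bar resolution of $P$ by free $G$-operads, and let
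$\overline P$ be its diagonal. The augmentation has an extra degeneracy on the
underlying collections, so $\overline P\to P$ is a weak equivalence. Let
$Q_k=F_{\pt}F_G^kP$ be the strict pushout of $\pt\leftarrow G\to P_k$. By the
universal property, the $Q_k$ form a simplicial operad augmented to $Q$. Its
diagonal $\overline Q$ fits into a commutative diagram
\[
\xymatrix@R=16pt{
G\ar[r]\ar[d]&\overline P\ar[r]^\sim\ar[d]&P\ar[d]\\
\pt\ar[r]&\overline Q\ar[r]&Q .}
\]
By Lemma~\ref{lem:free} and (A), the left square is a homotopy pushout, both of
unital and of nonunital operads. By Step~1 and (A), the map
$\overline P\to\overline Q$ is a blow-down.

\smallskip
{\it Step 3. The map $\overline Q\to Q$ is a weak equivalence.}
This is clear in the unstable types. Let $c$ be stable, and assume the claim in
all smaller weights. Consider the map from the square~\eqref{eq:square} of
$\overline P\to\overline Q$ to that of $P\to Q$. It is a weak equivalence at the
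two upper corners because $\overline P\simeq P$, and at the lower left corner by
induction. Both squares are homotopy pushouts, so
$\overline Q(c)\to Q(c)$ is a weak equivalence.
\end{proof}

\section{Operads of Riemann surfaces}\label{sec:surfaces}

From now on $G=S^1$. A \emph{curve} of stable type $(g,n)$ is a stable curve of
arithmetic genus $g$ whose dual graph is a tree. It has an output marked point
$p_0$ and input marked points $p_1,\dots,p_n$.

\subsection{The Deligne--Mumford operad}\label{sec:DM}
A \emph{family} of curves over a topological space $B$ is a proper map $C\to B$
with marked sections, whose fibers are curves. We require it to be locally
isomorphic, by fiberwise holomorphic homeomorphisms over $B$, to open subsets of
\[
\{(b,z,w)\,:\,zw=t(b)\}
\]
for continuous functions $t$. Families of type $c$ form the topological stack
$\DM(c)$. We need the following classical description of it~\cite{DM},
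\cite[Chapters~XI and~XII]{ACG}.

\begin{itemize}
\item[(C)] $\DM(c)=[Z/K]$, for a Lie group $K$ acting properly and
holomorphically on a complex manifold $Z$. Let $x\in Z$ and let $J$ be the set
of nodes of the corresponding curve. Then $x$ is the center of arbitrarily small
polydiscs, with coordinates including $(t_j)_{j\in J}$, over which the universal
family is $zw=t_j$ near the node $j$ and has no other singularities.
\end{itemize}
Here $Z$ is the tree-like locus in the Hilbert scheme of tricanonically embedded
stable pointed curves, and $K$ is a projective linear group. This construction
classifies continuous families as well as holomorphic ones, since in both cases
the pluricanonical sections form vector bundles over the base. Thus $\DM(c)$ is
the stack underlying the algebraic one, as in~\cite[Appendix~A]{OV}.

Gluing at marked points is associative only up to canonical isomorphism. We make
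it strict in the usual way, by keeping composites formal. Let $A_p(c)$ be the
set of families of type $c$ over $\Delta^p$.\footnote{We work with small
groupoids of families and strictly functorial pullbacks, as in~\cite{OV}.}
Define a $\pt$-operad $\cD$ whose objects in degree $p$ are the elements of
$F_{\pt}A_p$. Each object of stable type determines a family by gluing, and the
morphisms of $\cD$ are the isomorphisms between these families. Then
$\cD(c)\simeq\DM(c)$, and under these equivalences composition in $\cD$ is
gluing, up to the canonical isomorphisms. So $\cD$ is a strict model of $\DM$.
In particular its diagram $T\mapsto\cD(T)$ is equivalent to the Segal operad by
which $\DM$ is defined in~\cite[Appendix~B]{OV}.

\subsection{The blown-up operad}\label{sec:N}
A \emph{ray at a node} is a real ray in the tensor product of the tangent lines
of the two branches. In a local model $zw=t(b)$, it is spanned by
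$\theta(b)\,\partial_z\otimes\partial_w$ with $\theta(b)\in S^1$. A choice of
rays at all the nodes of all the fibers of a family is \emph{continuous} if, in
each local model, $\theta$ becomes a continuous function when extended by
$t/|t|$ to the locus $t\neq0$.

It suffices to test this in one model around each node. Indeed, let $z'w'=t'$ be
another one, with the branches in the same order. Let $\alpha(b)$ be the average
of $\log(z'/z)$ over a small circle $|z|=\varepsilon$, and $\beta(b)$ that of
$\log(w'/w)$ over $|w|=\varepsilon$. Where $t\ne0$, Cauchy's theorem on the
annulus between these circles gives $t'=e^{\alpha+\beta}t$. Where $t=0$, it
gives $\partial_z\otimes\partial_w
=e^{\alpha+\beta}\,\partial_{z'}\otimes\partial_{w'}$. So $\theta$ and $t/|t|$
change by the same continuous factor.

Curves with rays at their nodes therefore form the stack $[\widetilde Z/K]$,
where $\widetilde Z\to Z$ is the real oriented blow-up. Over a polydisc as in
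(C), it is obtained by replacing each $t_j$ with polar coordinates
$(|t_j|,\theta_j)\in[0,1)\times S^1$.

Let $\cN(c)$ classify curves with a ray at each node and a tangent ray at each
marked point.

\begin{lemma}\label{lem:rigid}
These objects have no nontrivial automorphisms. The space $\cN(c)$ is a manifold
with corners, and its interior is the locus of smooth curves.
\end{lemma}

\begin{proof}
An automorphism has finite order and preserves the ray at $p_0$. So it has
derivative $1$ at $p_0$, and is the identity on the component of $p_0$. It then
fixes the nodes on this component. Since it preserves their rays, it has
derivative $1$ on the opposite branches, and we continue along the tree. Hence
$\cN(c)$ is the quotient of a torus bundle over $\widetilde Z$ by a free and
proper action of $K$.
\end{proof}

Set $\cN(0,1)=G$, acting by rotation of the rays at the marked points. Compose
two curves by gluing them, and give the new node the tensor product of the two
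rays. This makes $\cN$ a $G$-operad~\cite{KSV}.

To obtain a strict map to $\cD$, we keep composites formal here too. Let $\cN'$
be the $G$-operad whose objects in degree $p$ are the $p$-simplices of
$F_G\cN$, with exactly one morphism between two objects when they have the same
composite in $\cN$, and none otherwise. We have maps of operads
\begin{equation}\label{eq:strict}
\cN\xleftarrow{\ \sim\ }\cN'\longrightarrow\cD .
\end{equation}
The first is an equivalence of groupoids in each degree. The second forgets the
rays and the labels from $G$. It sends a morphism to the isomorphism of glued
families that respects the rays. This isomorphism is unique by
Lemma~\ref{lem:rigid}, so the assignment is compatible with all the structure.

\subsection{Framed surfaces and plumbing}
A \emph{system of discs} on a point of $\cN(c)$ consists of holomorphic
embeddings $\varphi_0,\dots,\varphi_n$ of the closed unit disc into the smooth
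locus of the curve. They must have disjoint images, with $\varphi_i(0)=p_i$ and
with $\varphi_i'(0)$ in the given ray. A family of such systems over a compact
base is continuous if it is given by continuous maps on a common disc of radius
$1+\varepsilon$. Let $\Disc(c)$ be the resulting space, whose simplices are the
families over the $\Delta^p$.

Capping off the boundary circles identifies $\Fr(c)$ with the part of $\Disc(c)$
where the curve is smooth, and this is how $\Fr(c)$ is
topologized.\footnote{The proof of Lemma~\ref{lem:discs} works equally well for
the $C^\infty$ topology on the discs. The identity map between the two versions
of $\Fr$ is therefore a weak equivalence.} Sewing identifies $\varphi_i(z)$ on
the first surface with $\varphi_0(w)$ on the second when $zw=1$.

Let $\Aut(S^1)$ be the group of orientation-preserving analytic diffeomorphisms
of the circle. It deformation retracts onto the rotations, by linear
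interpolation of lifts to $\mathbb R$. The monoid $\tAnn$ is the open mapping
cylinder of the homotopy equivalence
\[
\Aut(S^1)\times_{S^1}\Aut(S^1)\to\Aut(S^1),\qquad (f_-,f_+)\mapsto f_-^{-1}f_+ ,
\]
where the cylinder coordinate is the modulus, and $\Ann$ is the part of positive
modulus. Thus $\Ann\to\tAnn\leftarrow G$ are weak equivalences. Let
$\rFr\subset\tFr$ be the $G$-operad consisting of the surfaces of stable type
and the rotations, which act by $\varphi_i(z)\mapsto\varphi_i(uz)$. We obtain
weak equivalences
\begin{equation}\label{eq:annuli}
\Fr\xrightarrow{\ \sim\ }\tFr\xleftarrow{\ \sim\ }\rFr .
\end{equation}

\begin{lemma}\label{lem:discs}
The map $\Disc(c)\to\cN(c)$ is a weak equivalence, and so is its restriction
over the interior of $\cN(c)$.
\end{lemma}

\begin{proof}
We show that a family in $\cN(c)$ over a finite complex $B$ admits a system of
discs, and that any two systems on it are homotopic. Applied to a ball and to
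its boundary sphere, this gives both statements.

Consider continuous, fiberwise holomorphic functions $z_i$, defined near the
section $p_i$ and vanishing on it, whose differential is positive on the given
ray. They exist locally on $B$, and the conditions are convex. So they exist
globally by a partition of unity, and any two choices are joined by a linear
homotopy. By compactness, for all small $\lambda>0$ the maps
$\zeta\mapsto z_i^{-1}(\lambda\zeta)$ form a system of discs throughout such a
homotopy. Finally, a given system $(\varphi_i)$ is homotopic by shrinking to
$(\varphi_i(\lambda\,\cdot))$, which is of this form with
$z_i=\varphi_i^{-1}$.
\end{proof}

We now interpolate between sewing and nodal gluing. Define the \emph{plumbing
operad} by $\Pl(0,1)=G$, which rotates discs and rays, and
\[
\Pl(g,n)=\Disc(g,n)\times[0,1]^{n+1}
\]
in the stable types. We call the new parameters $r_0,\dots,r_n$ the radii. To
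compose the input $i$ of $C$ with the output of $C'$, remove the two open discs
concerned and insert the neck
\[
\{(z,w)\,:\,zw=r_ir_0',\ |z|\le1,\ |w|\le1\},
\]
attached by $\varphi_i$ along $|z|=1$ and by the output disc of $C'$ along
$|w|=1$. If $r_ir'_0=0$, give the new node the ray of
$\partial_z\otimes\partial_w$. All other discs, radii and rays are kept.

This operation is continuous. Indeed, the neck extended to
$|z|,|w|<1+\varepsilon$ is a local model with $t=r_ir'_0\geq 0$ and $\theta=1$.
It is associative because different gluings take place in disjoint discs.
Rotating either of the two discs by $u$ has the same effect, namely multiplying
$t$ and $\theta$ by $u$ in the original coordinates. So $\Pl$ is a $G$-operad.

When all radii are $1$, composition is sewing, and this embeds $\rFr$ in $\Pl$.
When all radii are $0$, composition is the nodal gluing of $\cN$. This defines a
suboperad $\Pl^0$, which maps to $\cN$ by forgetting the discs.

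\begin{proposition}\label{prop:plumbing}
The maps of $G$-operads
\[
\rFr\longrightarrow\Pl\longleftarrow\Pl^0\longrightarrow\cN
\]
are weak equivalences.
\end{proposition}

\begin{proof}
In a stable type $c$, all four spaces map compatibly to $\cN(c)$. These maps are
weak equivalences by Lemma~\ref{lem:discs}, since the cube of radii is
contractible and a manifold with corners is homotopy equivalent to its interior.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

\begin{proposition}\label{prop:blowdown}
The map $\cN'\to\cD$ is a blow-down.
\end{proposition}

\begin{proof}
Fix a stable type $c$, and let $Z$ and $K$ be as in (C).

\smallskip
{\it Step 1. We identify the square~\eqref{eq:square}.}
Consider a family over $\Delta^p$ with $k+1$ sections through nodes, repetitions
being allowed. Two such sections are either equal or disjoint, because
$\Delta^p$ is connected. Cutting along them produces a stable tree $T$, rooted
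at $p_0$, a surjection $[k]\to\Inn(T)$, and a family for each vertex of $T$.
This is inverse to gluing. Hence $\partial_k\cD[c]$ classifies curves with a
$(k+1)$-tuple of nodes, and the simplicial operators omit or repeat nodes.

Now fix families at the vertices of $T$, together with rays at all the nodes of
the glued family. To lift these data to $\cN(T)$, we must choose a ray at each
marked point of the glued family, and write the ray at each new node as a
product of two rays. Circle bundles over $\Delta^p$ are trivial, so such choices
exist, and the $p$-simplices of $G^{\Edge(T)}$ act simply transitively on them.
Hence $\cN'[c]$ classifies curves with rays at their nodes, and
$\partial_k\cN'[c]$ classifies the same objects with a $(k+1)$-tuple of nodes.

Let $Z_k$ be the space of points of $Z$ with a $(k+1)$-tuple of nodes of the
corresponding curve, and let $\widetilde Z_k=Z_k\times_Z\widetilde Z$. Principal
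$K$-bundles over simplices are trivial as well. So the above identifications
show that~\eqref{eq:square} is equivalent to the result of applying $-\hq K$ to
\begin{equation}\label{eq:Z}
\vcenter{\xymatrix@R=16pt{
|\widetilde Z_\bullet|\ar[r]\ar[d]&\widetilde Z\ar[d]\\
|Z_\bullet|\ar[r]&Z ,}}
\end{equation}
where the bars denote fat geometric realization. It remains to show
that~\eqref{eq:Z} is a homotopy pushout.

\smallskip
{\it Step 2. We check this in a polydisc.}
Realizations and double mapping cylinders commute with restriction to open
subsets of $Z$. By (B), it suffices to treat the restriction of~\eqref{eq:Z} to
a polydisc $U$ as in (C), with set of nodes $J$. Let $\widetilde U$ be its
preimage in $\widetilde Z$. We have
\begin{align*}
Z_k|_U&=\coprod_{j\colon[k]\to J}\{t_{j(0)}=\dots=t_{j(k)}=0\}
\ \subset\ (EJ)_k\times U,\\
\widetilde Z_k|_U&=\coprod_{j\colon[k]\to J}\{|t_{j(0)}|=\dots=|t_{j(k)}|=0\}
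\ \subset\ (EJ)_k\times\widetilde U .
\end{align*}
Both inclusions are homotopy equivalences, as one sees by shrinking the moduli
$|t_{j(i)}|$ to zero. The restricted square is therefore equivalent to that of
Lemma~\ref{lem:square}, with $Y=\widetilde U$ and $Y'=U$. If $J$ is empty then
$\widetilde U=U$, so the lemma applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By~\eqref{eq:annuli}, the diagram $\pt\leftarrow\tAnn\to\tFr$ is weakly
equivalent to $\pt\leftarrow G\to\rFr$. As a diagram of nonunital operads, it is
also weakly equivalent to $\pt\leftarrow\Ann\to\Fr$.
Proposition~\ref{prop:plumbing} and~\eqref{eq:strict} give weak equivalences of
operads under $G$,
\[
\rFr\longrightarrow\Pl\longleftarrow\Pl^0\longrightarrow\cN\longleftarrow\cN' .
\]
So in both the unital and the nonunital setting we may compute the homotopy
pushout from $\pt\leftarrow G\to\cN'$. By Propositions~\ref{prop:blowdown}
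and~\ref{prop:criterion}, in both settings the natural map
\[
\operatorname{hocolim}(\pt\leftarrow G\to\cN')\longrightarrow\cD\simeq\DM
\]
is a weak equivalence. None of the maps in this zigzag depends on a choice.
\end{proof}

\appendix

\section{The disc}\label{sec:disc}

Drummond-Cole~\cite[\S2]{DC} expected that a nullary disc would contribute a
copy of $BS^1$ to the pushout. In~\cite{De} discs are allowed, but they are also
included in the other two corners of the diagram. We show that the disc cannot
be added to $\tFr$ alone.

\begin{proposition}\label{prop:disc}
Let $\tFr^+$ be the operad of framed surfaces with the disc allowed, and let $H$
be the homotopy pushout of $\pt\leftarrow\tAnn\to\tFr^+$. Then the component of
the unit in $H(1)$ has nonzero $\pi_2$. In particular $H$ is not equivalent to
$\DM$, in which this component is a point.
\end{proposition}

\begin{proof}
Let $E$ be a contractible topological abelian group containing $S^1$, such that
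$E\to E/S^1$ is a principal bundle. Define an operad $R$ by $R(n)=E/S^1$ for all
$n\geq0$, with composition given by addition. The projection $E\to R$ and the
zero map $\tFr^+\to R$ agree on $S^1$. Compute $H$ as the pushout of a cofibrant
replacement $E^c\leftarrow G^c\to P^c$ of the diagram
$E\leftarrow S^1\to\tFr^+$. We obtain a map $H\to R$.

Let $\gamma$ be a loop generating $\pi_1G^c(1)$, and let $d\in P^c(0)$ lie over
the standard disc. The loop $\gamma\circ d$ is null-homotopic in $P^c(0)$,
because rotations fix the standard disc. It has a second null-homotopy in
$H(0)$, because $E^c(1)$ is contractible. Together these form a sphere
$s\colon S^2\to H(0)$. In $R(0)$ the first hemisphere becomes constant, and the
second becomes the projection of a null-homotopy in $E$ of a generator of
$\pi_1S^1$. So $s$ maps to a generator of $\pi_2(E/S^1)=\mathbb Z$.

Let $m\in P^c(2)$ lie over a pair of pants. The sphere $m\circ_2s$ in $H(1)$
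maps to the same generator in $R(1)$. It lies in the component of the unit,
because $m\circ_2d$ lies over an annulus.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ACG} E.~Arbarello, M.~Cornalba and P.~Griffiths,
\emph{Geometry of algebraic curves, Volume II},
Grundlehren Math. Wiss. 268, Springer, 2011.

\bibitem{CMS} X.~Chen, C.~Malin and P.~Salvatore,
\emph{Surgery on manifold operads}, arXiv:2605.10580.

\bibitem{DM} P.~Deligne and D.~Mumford,
\emph{The irreducibility of the space of curves of given genus},
Publ. Math. IH\'ES 36 (1969), 75--109.

\bibitem{De} Y.~Deshmukh,
\emph{A homotopical description of Deligne--Mumford compactifications},
arXiv:2211.05168.

\bibitem{DC} G.~C.~Drummond-Cole,
\emph{Homotopically trivializing the circle in the framed little disks},
J. Topol. 7 (2014), 641--676.

\bibitem{EG} J.~Ebert and J.~Giansiracusa,
\emph{On the homotopy type of the Deligne--Mumford compactification},
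Algebr. Geom. Topol. 8 (2008), 2049--2062.

\bibitem{GJ} E.~Getzler and J.~D.~S.~Jones,
\emph{Operads, homotopy algebra and iterated integrals for double loop spaces},
arXiv:hep-th/9403055.

\bibitem{GS} J.~Giansiracusa and P.~Salvatore,
\emph{Cyclic operad formality for compactified moduli spaces of genus zero
surfaces}, Trans. Amer. Math. Soc. 364 (2012), 5881--5911.

\bibitem{KSV} T.~Kimura, J.~Stasheff and A.~A.~Voronov,
\emph{On operad structures of moduli spaces and string theory},
Comm. Math. Phys. 171 (1995), 1--25.

\bibitem{Lu} J.~Lurie, \emph{Higher topos theory},
Ann. of Math. Stud. 170, Princeton University Press, 2009.

\bibitem{Mc} M.~C.~McCord,
\emph{Singular homology groups and homotopy groups of finite topological
spaces}, Duke Math. J. 33 (1966), 465--474.

\bibitem{OV} A.~Oancea and D.~Vaintrob,
\emph{The Deligne--Mumford operad as a trivialization of the circle action},
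Algebr. Geom. Topol. 26 (2026), 1229--1291; arXiv:2002.10734.

\bibitem{Sa} P.~Salvatore,
\emph{Configuration spaces with summable labels},
in: Cohomological methods in homotopy theory, Progr. Math. 196,
Birkh\"auser, 2001, 375--395.

\bibitem{Tu} J.~Tu,
\emph{Categorical enumerative invariants of the ground field},
arXiv:2103.01383.

\end{thebibliography}

\end{document}
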